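\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\Sp}{{\rm Sp}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Topological fundamental groups of klt varieties]
{Quasi-\'etale covers and topological fundamental groups of klt varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

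\begin{abstract}
Greb, Kebekus, and Peternell proved that a klt variety has a finite
quasi-\'etale cover $Y$ such that $Y$ and its smooth locus have the same
\'etale fundamental group. We show that the corresponding statement for
topological fundamental groups is false in every dimension at least two.
It fails for projective surfaces with only nodes and for projective terminal
threefolds. In fact, counterexamples exist with any prescribed isolated
quotient singularity whose group is not perfect. We then construct projective
varieties with terminal factorial singularities for which the failure persists
along every tower of finite quasi-\'etale covers and torus quasi-torsors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A normal complex variety $X$ comes with a surjection
$\pi_1(X^\reg)\rightarrow \pi_1(X)$, whose kernel is normally generated by
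small loops around the singular points. For klt singularities, these loops are
well understood locally. Xu proved that the local \'etale fundamental group is
finite~\cite{Xu14}, and Braun proved that the regional topological fundamental
group is finite~\cite{Bra21}. The global counterpart of Xu's theorem is due to
Greb, Kebekus, and Peternell~\cite[Theorem 1.5]{GKP16}: a quasi-projective klt
variety $X$ admits a finite quasi-\'etale cover $Y\rightarrow X$ for which
\[
\hat{\pi}_1(Y^\reg)\longrightarrow \hat{\pi}_1(Y)
\]
is an isomorphism of profinite completions. Stibitz extended this passage from
local to global to normal varieties~\cite{Sti17}.

This article is about the global counterpart of Braun's theorem: can the cover
be chosen so that $\pi_1(Y^\reg)\rightarrow\pi_1(Y)$ is itself an isomorphism?
The question is raised in~\cite{Bra21}, where Braun explains why local
finiteness does not give a positive answer. The group $\pi_1(X^\reg)$ might have
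no normal subgroup of finite index that avoids the images of the regional
groups. We are not aware of an earlier example in which this happens. We show
that it does happen, even for the mildest singularities.

\subsection{Finite covers}
Our first theorem answers the question negatively and prescribes the
singularities of the counterexample.

\begin{introthm}\label{thm:finite}
Let $n\geq 2$ and let $G\leqslant {\rm GL}_n(\cc)$ be a finite group acting
freely on $\cc^n\setminus\{0\}$. Let $p$ be a prime dividing the order of the
abelianization of $G$. Then, there exists a singular projective variety $X$ of
dimension $n$ with the following properties:
\begin{enumerate}
\item each singular point of $X$ is analytically isomorphic to $(\cc^n/G;0)$,
\item every finite quasi-\'etale cover $Y\rightarrow X$ is \'etale, and
\item for every such cover, the kernel of
$\pi_1(Y^\reg)\rightarrow \pi_1(Y)$ is cyclic of order $p$.
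\end{enumerate}
\end{introthm}

For $G=\{\pm 1\}$, we obtain a nodal surface if $n=2$ and a terminal variety if
$n\geq 3$. The only non-trivial perfect finite subgroup of ${\rm GL}_2(\cc)$ is
the binary icosahedral group. Thus, in dimension two, the theorem applies to
every klt singularity other than a smooth point or an $E_8$ point.

\subsection{Torus covers}
Braun and Moraga~\cite{BM22} enlarge the class of finite quasi-\'etale covers by
allowing torus quasi-torsors (see Definition~\ref{def:qt}). These can remove
singularities that finite covers leave untouched. In fact, some of the varieties
of Theorem~\ref{thm:finite} admit a smooth $\mathbb{G}_m$-quasi-torsor
(Example~\ref{ex:gm}). One may therefore hope that the topological statement
holds for this larger class of covers. Our second theorem shows that it does
not.

\begin{introthm}\label{thm:torus}
Let $p$ be a prime. For infinitely many $n$, there exists a projective variety
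$X$ of dimension $n$, with isolated terminal singularities of type
$\frac{1}{p}(1,\dots,1)$, such that the following holds. Let
\[
X=X_0\longleftarrow X_1\longleftarrow \dots \longleftarrow X_k=Y
\]
be a sequence in which each morphism is a finite quasi-\'etale cover or a torus
quasi-torsor. Then:
\begin{enumerate}
\item each morphism in the sequence is \'etale or a torus torsor,
\item the variety $Y$ is locally factorial, and
\item the homomorphism $\pi_1(Y^\reg)\rightarrow\pi_1(Y)$ is not injective.
\end{enumerate}
\end{introthm}

\subsection{Arithmetic groups and gerbes}
In any counterexample, the group $\pi_1(X^\reg)$ fails to be residually finite
(Remark~\ref{rem:rf}). Deligne~\cite{Del78} and Raghunathan~\cite{Rag84} found
central extensions of arithmetic groups with this property. Building on such
extensions, Toledo~\cite{Tol93}, Nori, and Catanese and Koll\'ar~\cite{CK92}
constructed smooth projective varieties whose fundamental groups are not
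residually finite. Finite central extensions of this kind also give gerbes with
no finite \'etale cover by a variety. What we need in addition is that the
central subgroup be generated by loops around isolated singular points.

For Theorem~\ref{thm:finite}, we add to the arithmetic gerbe a second gerbe,
supported at the prescribed singularity. We then pass from the gerbe to a
variety by taking a general complete intersection, in the manner of Godeaux and
Serre and of Kresch and Vistoli~\cite{KV04}.

For Theorem~\ref{thm:torus}, Deligne's extensions are not enough, because their
classes come from a line bundle and so vanish on a torus torsor. We use instead
a class modulo $p$ that does not lift to an integral class on any subgroup of
finite index. We obtain it from Borel's computation of stable cohomology and a
spectral sequence argument due to Hill~\cite{Hil19}.

\section{Preliminaries}

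We work over $\cc$. Varieties are irreducible and normal. Fundamental groups and
cohomology groups refer to the analytic topology. We fix a prime $p$ and an
isomorphism $\mu_p\simeq \ff_p$.

\subsection{Covers}
A \emph{finite quasi-\'etale cover} is a finite surjective morphism of varieties
that is \'etale in codimension one. By purity of the branch locus, it is \'etale
over the smooth locus.

\begin{definition}\label{def:qt}
Let $\mathbb{T}$ be a torus acting on a variety $Y$ with good quotient
$\phi\colon Y\rightarrow X$. We call $\phi$ a \emph{torus quasi-torsor} if it is
a $\mathbb{T}$-torsor over an open set $U\subset X$ such that $X\setminus U$ and
$Y\setminus\phi^{-1}(U)$ have codimension at least two.
\end{definition}

The definition in~\cite{BM22} includes a condition on invertible functions,
which we do not need to impose. The next lemma is a consequence of the
description of torus quasi-torsors as relative Cox
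spaces~\cite[Theorem 3]{BM22}.

\begin{lemma}\label{lem:cox}
A torus quasi-torsor over a locally factorial variety is a torsor.
\end{lemma}

\begin{proof}
Over $U$, the torsor is given by line bundles, which we write as
$\mathcal{O}_U(W_1),\dots,\mathcal{O}_U(W_k)$ for Weil divisors $W_i$ on $X$.
Since $\phi$ is affine, normality and the codimension conditions give
\[
Y\simeq {\rm Spec}_X\bigoplus_{m\in\zz^k}\mathcal{O}_X(m_1W_1+\dots+m_kW_k).
\]
This is a torsor when all the $W_i$ are Cartier.
\end{proof}

\subsection{Topology}
The \emph{finite residual} of a group is the intersection of its subgroups of
finite index. It does not change when we pass to a subgroup of finite index, and
homomorphisms send finite residuals into finite residuals.

A map $A\rightarrow B$ of connected spaces is \emph{$k$-connected} if it is
bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. In this case, for a CW
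complex $K$, the map of homotopy classes $[K,A]\rightarrow [K,B]$ is surjective
if $\dim K\leq k$ and injective if $\dim K<k$. We use the following form of the
Lefschetz theorem~\cite[Part II, \S 1.2]{GM88}.

\begin{theorem}\label{thm:lef}
Let $U\subset\pp^N$ be a smooth locally closed subvariety. Let $H$ be a general
linear subspace with $\dim (U\cap H)=k\geq 1$. Then, $U\cap H$ is connected and
the inclusion $U\cap H\hookrightarrow U$ is $k$-connected.
\end{theorem}

\begin{lemma}\label{lem:torsion}
Let $K$ be a connected CW complex. Every torsion class in $H^2(K,\zz)$ vanishes
on some finite connected cover of $K$.
\end{lemma}

\begin{proof}
A class killed by $m$ is the Bockstein of a homomorphism
$\pi_1(K)\rightarrow\zz/m$. Take the cover defined by its kernel.
\end{proof}

\subsection{The symplectic group}
We fix an integer $g\geq 4$ large enough for (2) below.

\begin{theorem}\label{thm:sp}
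Let $\Gamma\leqslant \Sp_{2g}(\zz)$ be any subgroup of finite index.
\begin{enumerate}
\item The profinite completion of $\Sp_{2g}(\zz)$ is
$\prod_\ell \Sp_{2g}(\zz_\ell)$~\cite{BMS67}.
\item We have $H^1(\Gamma,\qq)=0$ and $H^2(\Gamma,\qq)\simeq\qq$~\cite{Bor74}.
\item If $\Gamma$ is torsion free, then the quotient $S_\Gamma$ of the Siegel
upper half-space by $\Gamma$ is a smooth aspherical variety. It has a projective
compactification whose boundary has codimension $g$~\cite{BB66}.
\end{enumerate}
\end{theorem}

By (3), the integral homology of each of these groups is finitely generated in
every degree.

\section{Central extensions of arithmetic groups}

In this section, we construct the group that will be the fundamental group of
the smooth locus. The first step in the following proof is Hill's
argument~\cite{Hil19}, which we include for completeness.

\begin{proposition}\label{prop:alpha}
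There are a torsion free subgroup $\Gamma\leqslant\Sp_{2g}(\zz)$ of finite index
and a class $\alpha\in H^2(\Gamma,\ff_p)$ with the following property. For every
subgroup $\Gamma'\leqslant\Gamma$ of finite index, the class $\alpha|_{\Gamma'}$
is not in the image of $H^2(\Gamma',\zz)$.
\end{proposition}

\begin{proof}
Write $\Gamma_0=\Sp_{2g}(\zz)$ and set
\[
V^j=\varinjlim H^j(N,\ff_p),\qquad W=\varinjlim H^2(N,\zz),
\]
where $N$ runs over the normal subgroups of finite index of $\Gamma_0$. It
suffices to show that $W\rightarrow V^2$ is not surjective. Indeed, we may then
represent a class outside the image on a torsion free subgroup $\Gamma$.

\medskip
\noindent\textit{Step 1:} We show that $V^2$ is infinite.

The Hochschild--Serre spectral sequences have as direct limit a spectral
sequence
\[
E_2^{i,j}=H^i_{\rm cont}(\hat{\Gamma}_0,V^j)\Longrightarrow
H^{i+j}(\Gamma_0,\ff_p).
\]
We have $V^0=\ff_p$. We also have $V^1=0$, as a homomorphism to $\ff_p$ vanishes
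on a subgroup of finite index. Hence, there is an exact sequence
\[
(V^2)^{\hat{\Gamma}_0}\longrightarrow H^3_{\rm cont}(\hat{\Gamma}_0,\ff_p)
\longrightarrow H^3(\Gamma_0,\ff_p).
\]
The group on the right is finite, so it is enough to prove that the middle one
is infinite.

Let $\ell\equiv 1 \pmod p$ be a prime. The Brauer lift of the standard
representation of $\Sp_{2g}(\ff_\ell)$ is a virtual complex
representation~\cite{Gre55}. Consider the subgroup of order $p$ in the diagonal
torus of $\Sp_2(\ff_\ell)\leqslant \Sp_{2g}(\ff_\ell)$. On it, the lift
restricts to $\psi+\psi^{-1}+(2g-2)$, where $\psi$ is a faithful character. The
second Chern class of this restriction is $-c_1(\psi)^2$, which generates
$H^4(\zz/p,\zz)\simeq\zz/p$. Thus, the finite group
$H^4(\Sp_{2g}(\ff_\ell),\zz)$ has an element of order $p$, and so
$H^3(\Sp_{2g}(\ff_\ell),\ff_p)\neq 0$.

The kernel of $\Sp_{2g}(\zz_\ell)\rightarrow\Sp_{2g}(\ff_\ell)$ is a pro-$\ell$
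group, so $H^3_{\rm cont}(\Sp_{2g}(\zz_\ell),\ff_p)\neq 0$. By
Theorem~\ref{thm:sp}.(1), each of the infinitely many primes
$\ell\equiv 1\pmod p$ contributes a class to
$H^3_{\rm cont}(\hat{\Gamma}_0,\ff_p)$. Restricting to the factors shows that
these classes are linearly independent.

\medskip
\noindent\textit{Step 2:} We show that the image of $W$ in $V^2$ is finite.

The group $W$ is torsion free by Lemma~\ref{lem:torsion}, and
$W\otimes\qq\simeq \qq$ by Theorem~\ref{thm:sp}.(2). So $W$ is a subgroup of
$\qq$, and $W/pW$ has at most $p$ elements. The map $W\rightarrow V^2$ factors
through $W/pW$.
\end{proof}

\begin{notation}\label{not:groups}
From now on, $\Gamma$ and $\alpha$ are as in Proposition~\ref{prop:alpha}. We
also fix a class $\lambda\in H^2(\Gamma,\zz)$ of infinite order. The classes
$\alpha$ and $\lambda$ define central extensions
\[
1\rightarrow \mu_p\rightarrow \Pi\rightarrow\Gamma\rightarrow 1
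\qquad\text{and}\qquad
1\rightarrow \zz\rightarrow \Lambda\rightarrow\Gamma\rightarrow 1.
\]
We set $\Theta=\Lambda\times_\Gamma\Pi$. This is a central extension of
$\Lambda$ by $\mu_p$.
\end{notation}

\begin{lemma}\label{lem:groups}
The subgroup $\mu_p$ lies in the finite residual of $\Theta$ and in the finite
residual of $\Pi$. Moreover, $H^2(\Theta',\zz)$ is finite for every subgroup
$\Theta'\leqslant \Theta$ of finite index.
\end{lemma}

\begin{proof}
Let $\Lambda'$ and $\Gamma'$ be the images of $\Theta'$ in $\Lambda$ and
$\Gamma$. The group $\Lambda'$ is a central extension of $\Gamma'$ by
$m\zz\simeq\zz$ for some $m\geq 1$. Its class $\lambda'\in H^2(\Gamma',\zz)$
satisfies $m\lambda'=\lambda|_{\Gamma'}$, so it has infinite order. For
$A=\ff_p$ or $\qq$, we have the Gysin sequence
\[
H^0(\Gamma',A)\xrightarrow{\ \lambda'\ } H^2(\Gamma',A)\longrightarrow
H^2(\Lambda',A)\longrightarrow H^1(\Gamma',A).
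\]

Take $A=\ff_p$. By Proposition~\ref{prop:alpha}, the class $\alpha|_{\Gamma'}$
is not a multiple of the reduction of $\lambda'$. Hence, its pull-back to
$\Lambda'$ is non-zero. If $\Theta'$ did not contain $\mu_p$, it would map
isomorphically to $\Lambda'$ and split the extension defined by this pull-back.
Therefore, $\mu_p\leqslant\Theta'$. This proves the first statement for
$\Theta$. Applying the homomorphism $\Theta\rightarrow\Pi$ proves it for $\Pi$.

Take $A=\qq$. Theorem~\ref{thm:sp}.(2) gives $H^2(\Lambda',\qq)=0$. As $\Theta'$
is an extension of $\Lambda'$ by a finite group, we get $H^2(\Theta',\qq)=0$.
The homology of $\Theta'$ is finitely generated in each degree, so
$H^2(\Theta',\zz)$ is finite.
\end{proof}

\section{Finite covers}

In this section, we prove Theorem~\ref{thm:finite}.

\begin{notation}\label{not:M}
Let $M$ be a general three-dimensional linear section of the compactification of
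$S_\Gamma$ in Theorem~\ref{thm:sp}.(3). Since $g\geq 4$, it misses the boundary,
so $M$ is a smooth projective threefold. By Theorem~\ref{thm:lef}, we have
$\pi_1(M)=\Gamma$ and $\pi_2(M)=0$. The group $\Pi$ acts on the universal cover
$\widetilde{M}$ through $\Gamma$. The quotient stack $[\widetilde{M}/\Pi]$ is
the $\mu_p$-gerbe over $M$ defined by $\alpha$. We write
$\alpha\in H^2(M,\mu_p)$ for its class.
\end{notation}

\begin{construction}\label{con:P}
Let $B$ be a projective variety and $\gamma\in H^2(B,\mu_p)$. By the comparison
between singular and \'etale cohomology, $\gamma$ is the class of an algebraic
$\mu_p$-gerbe $\mathcal{G}\rightarrow B$. By a theorem of Gabber~\cite{dJ},
every torsion class in $H^2_{\text{\'et}}(B,\mathbb{G}_m)$ comes from an Azumaya
algebra. Hence, $\mathcal{G}$ carries a vector bundle $\mathcal{E}$, of some
rank $e>0$, on which $\mu_p$ acts by its standard character. Taking direct sums,
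we may replace $e$ with any multiple. We assume that $e\geq 2$.

For $r\geq 2$, let $\mathcal{P}\rightarrow\mathcal{G}$ be the bundle of lines in
$\mathcal{O}^{\oplus r}\oplus\mathcal{E}$, and let $P$ be its coarse space.
\'Etale locally over $B$, we have
\[
P\simeq B\times(\pp^{r+e-1}/\mu_p),
\]
where $\mu_p$ acts with weight $0$ on $r$ coordinates and with weight $1$ on the
others. The line bundle $\mathcal{O}_{\mathcal P}(p)$ descends to a relatively
ample line bundle on $P$. So $P$ is a projective variety.

The points with non-trivial stabilizer form two disjoint closed subsets
$P_0,P_1\subset P$, given by the lines in $\mathcal{O}^{\oplus r}$ and in
$\mathcal{E}$. Their codimensions are $e$ and $r$, respectively. The complement
$P^\circ=P\setminus(P_0\cup P_1)$ is also an open substack of $\mathcal{P}$, and
it is smooth over $B$. The morphism $P^\circ\rightarrow\mathcal{G}$ is a fiber
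bundle with simply connected fiber
\[
F=\pp^{r+e-1}\setminus(\pp^{r-1}\sqcup\pp^{e-1}).
\]
\end{construction}

The following proposition makes no assumption on the type of the singularity.

\begin{proposition}\label{prop:main}
Let $Z$ be a projective variety of dimension $n\geq 2$ with exactly one singular
point $z$. Assume that $Z^\reg$ is simply connected and that the fundamental
group of the link of $z$ admits a surjection $\chi$ onto $\mu_p$. Then, there
are a projective variety $X$ of dimension $n$ and a morphism
$f\colon X\rightarrow Z$ such that:
\begin{enumerate}
\item the singular locus of $X$ is the non-empty finite set $f^{-1}(z)$, and $f$
is \'etale at its points,
\item $\pi_1(X^\reg)\simeq\Pi$, and
\item the fundamental group of the link of each singular point has image $\mu_p$
in $\Pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent\textit{Step 1:} We define a gerbe over $Z\times M$.

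Let $U$ be a small contractible conical neighborhood of $z$. We regard $\chi$ as
a $\mu_p$-torsor over $U\setminus\{z\}$ and use it to glue the trivial gerbes
over $Z^\reg$ and over $U$. Let $\beta\in H^2(Z,\mu_p)$ be the class of the
resulting gerbe. We apply Construction~\ref{con:P} to $B=Z\times M$ and
$\gamma=\beta+\alpha$, with $e,r>n$.

The two trivializations of $\beta$ give analytic isomorphisms
\[
\mathcal{G}|_{Z^\reg\times M}\simeq Z^\reg\times[\widetilde{M}/\Pi]
\qquad\text{and}\qquad
\mathcal{G}|_{U\times M}\simeq U\times[\widetilde{M}/\Pi].
\]
Projecting to the second factors, we obtain homomorphisms $\rho$ and $\rho'$
from the fundamental groups of these two stacks to $\Pi$. Over
$(U\setminus\{z\})\times M$, the isomorphisms differ by the twist by the torsor
$\chi$. Therefore, on loops over this open set, we have
\begin{equation}\label{eq:twist}
\rho=\chi^{\pm1}\cdot\rho'.
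\end{equation}
The sign depends only on the gluing convention and plays no role.

\medskip
\noindent\textit{Step 2:} We define $X$ and prove (1).

Embed $P$ in a projective space and let $X$ be a general linear section of
dimension $n$. Since $e,r>n$, we have $X\subset P^\circ$. Let
$f\colon X\rightarrow Z$ be the projection.

The fiber of $P$ over $z$ is projective of codimension $n$, so $f^{-1}(z)$ is
finite and non-empty. The morphism $P^\circ\rightarrow Z$ is smooth. By
Bertini's theorem, at each point of $f^{-1}(z)$ the linear equations of $X$
restrict to local coordinates on the fiber of this morphism. Hence, $f$ is
\'etale at these points. Again by Bertini's theorem, $X$ is smooth everywhere
else. In particular, $X$ is normal.

\medskip
\noindent\textit{Step 3:} We compute the fundamental groups.

Let $P^*\subset P^\circ$ be the preimage of $Z^\reg$. Its pull-back to
$Z^\reg\times\widetilde{M}$ is a Galois cover of $P^*$ with group $\Pi$. This
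cover is a bundle with fiber $F$ over a simply connected base, so it is simply
connected. Thus, $\rho$ identifies $\pi_1(P^*)$ with $\Pi$. Now,
$X^\reg=X\cap P^*$ is a general linear section of dimension $n\geq 2$ of the
smooth variety $P^*$. By Theorem~\ref{thm:lef}, it is connected and (2) holds.

Finally, let $x\in f^{-1}(z)$. Choose a neighborhood $V$ of $x$ that $f$ maps
isomorphically to a conical neighborhood of $z$ inside $U$. The morphism
$X\rightarrow\mathcal{G}$ is defined on all of $V$, which is contractible.
Hence, $\rho'$ is trivial on $\pi_1(V\setminus\{x\})$. By~\eqref{eq:twist}, the
restriction of $\rho$ to this group is $\chi^{\pm1}$. This proves (3).
\end{proof}

\begin{lemma}\label{lem:Z}
Let $G\leqslant{\rm GL}_n(\cc)$, with $n\geq 2$, be a non-trivial finite group
acting freely on $\cc^n\setminus\{0\}$. Then, $\cc^n/G$ has a projective
compactification $Z$ such that the origin is the only singular point of $Z$ and
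$Z^\reg$ is simply connected.
\end{lemma}

\begin{proof}
Take any projective compactification and resolve its singularities at infinity.
The variety $(\cc^n\setminus\{0\})/G$ is a dense open subset of $Z^\reg$, so
$G$ surjects onto $\pi_1(Z^\reg)$.

Let $h\in G$ and let $v$ be an eigenvector of $h$. The conjugacy class of $h$ is
represented by a loop in the curve $\cc^*v/\langle h\rangle\simeq\cc^*$. The map
from this curve to $Z$ extends over its point at infinity, and sends that point
to $Z\setminus(\cc^n/G)$. So the loop factors through a morphism
$\mathbb{A}^1\rightarrow Z^\reg$, and it is null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Choose a surjection $\chi\colon G\rightarrow\mu_p$ and apply
Proposition~\ref{prop:main} to the variety $Z$ of Lemma~\ref{lem:Z}. The
resulting variety $X$ satisfies (1). By van Kampen's theorem, we have
$\pi_1(X)=\Pi/\mu_p=\Gamma$.

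Let $Y\rightarrow X$ be a finite quasi-\'etale cover. Over $X^\reg$, it is given
by a subgroup $\Pi'\leqslant\Pi$ of finite index. By Lemma~\ref{lem:groups},
this subgroup contains $\mu_p$. The finite \'etale cover of $X$ defined by
$\Pi'/\mu_p\leqslant\Gamma$ is normal and agrees with $Y$ over $X^\reg$, so it
equals $Y$. This proves (2). The homomorphism
$\pi_1(Y^\reg)\rightarrow\pi_1(Y)$ is then the quotient map
$\Pi'\rightarrow\Pi'/\mu_p$, which proves (3).
\end{proof}

\section{Towers of finite and torus covers}

In this section, we prove Theorem~\ref{thm:torus}. We first isolate a property
of the links that is inherited by finite covers and by torus bundles. Let $R$ be
the complex obtained by attaching a disk to a circle by a map of degree $p$. We
have
\[
\pi_1(R)\simeq\mu_p,\qquad H^1(R,\zz)=0,\qquad
H^2(R,\zz)\simeq{\rm Hom}(\mu_p,\cc^*).
\]
The link of a singularity of type $\frac1p(1,\dots,1)$ is a lens space, and $R$
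is its $2$-skeleton.

\begin{definition}\label{def:hidden}
A map $R\rightarrow A$ to a connected manifold is \emph{hidden} if it factors,
up to homotopy, through a connected CW complex $Q$ such that:
\begin{enumerate}
\item[(a)] the image of $\pi_1(R)$ lies in the finite residual of $\pi_1(Q)$,
and
\item[(b)] $H^2(Q',\zz)$ is finite for every finite connected cover $Q'$ of $Q$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:hidden}
Let $\iota\colon R\rightarrow A$ be a hidden map. Then:
\begin{enumerate}
\item the image of $\pi_1(R)$ lies in the finite residual of $\pi_1(A)$,
\item the map $\iota^*\colon H^2(A,\zz)\rightarrow H^2(R,\zz)$ is zero, and
\item if $A'\rightarrow A$ is a finite connected cover or a principal
$(\cc^*)^k$-bundle, then every lift $\iota'\colon R\rightarrow A'$ of $\iota$ is
hidden.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from (a). By (a), the map $R\rightarrow Q$ lifts to every
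finite connected cover $Q'$ of $Q$. Any such lift again satisfies (a) and (b).
By (b) and Lemma~\ref{lem:torsion}, each class in $H^2(Q,\zz)$ vanishes on some
$Q'$, and hence on $R$. This gives (2).

For (3), the homotopy lifting property allows us to assume that $\iota$ is equal
to the composition $R\rightarrow Q\rightarrow A$. If $A'\rightarrow A$ is a
finite cover, then $\iota'$ factors through a component $Q'$ of $Q\times_AA'$,
and we are done.

Assume that $A'\rightarrow A$ is a principal $(\cc^*)^k$-bundle. Its $k$ first
Chern classes vanish on some finite connected cover $Q'$ of $Q$. So
$Q'\rightarrow A$ lifts to $A'$, and the composition
$R\rightarrow Q'\rightarrow A'$ is a hidden lift of $\iota$. It differs from
$\iota'$ by a map $R\rightarrow(\cc^*)^k$. Such a map is null-homotopic, because
$H^1(R,\zz)=0$. Thus, $\iota'$ is hidden.
\end{proof}

\begin{proposition}\label{prop:hidden}
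For infinitely many $n>p$, there is a singular projective variety $X$ of
dimension $n$, with isolated singularities of type $\frac1p(1,\dots,1)$, having
the following property. For each singular point, the map $R\rightarrow X^\reg$
given by its link is hidden and is injective on fundamental groups.
\end{proposition}

\begin{proof}
\noindent\textit{Step 1:} We define $X$.

Apply Construction~\ref{con:P} to $B=M$ and $\gamma=\alpha$. Let $n$ be any of
the possible ranks $e$ with $e>p$, and take $r=n+1$. Note that $n\geq 3$. Let
$X\subset P$ be a general linear section of dimension $n$. It misses $P_1$, and
it meets the smooth variety $P_0$ transversally in a non-empty finite set. Near
such a point, $P$ is analytically the product of $P_0$ and $\cc^n/\mu_p$, and
the equations of $X$ restrict to local coordinates on $P_0$. So $X$ has a
singularity of type $\frac1p(1,\dots,1)$ there. By Bertini's theorem, we have
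$X^\reg=X\cap P^\circ$.

\medskip
\noindent\textit{Step 2:} We construct a $3$-connected map
$\kappa\colon X^\reg\rightarrow K(\Pi,1)\times\cc\pp^\infty$.

The pull-back of $P^\circ$ to $\widetilde{M}$ is a Galois cover of $P^\circ$
with group $\Pi$. It is also a bundle with fiber $F$ over the $2$-connected
space $\widetilde{M}$. Hence, $\pi_1(P^\circ)=\Pi$, and $\pi_2(P^\circ)$ is a
quotient of $\pi_2(F)$. Since $F$ is the complement of linear subspaces of
codimension at least three in a projective space, $\pi_2(F)\simeq\zz$ is
generated by a line. The bundle $\mathcal{O}_{\mathcal P}(1)$ has degree one on
this line. So its first Chern class gives an isomorphism
$\pi_2(P^\circ)\simeq\zz$.

The universal cover and $\mathcal{O}_{\mathcal P}(1)$ are classified by a map
$P^\circ\rightarrow K(\Pi,1)\times\cc\pp^\infty$. This map is bijective on
$\pi_1$ and $\pi_2$, and $\pi_3$ of its target vanishes. So it is $3$-connected.
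By Theorem~\ref{thm:lef}, its restriction $\kappa$ to $X^\reg$ is $3$-connected
as well.

\medskip
\noindent\textit{Step 3:} We show that the links are hidden.

Let $x$ be a singular point of $X$ and let $\iota\colon R\rightarrow X^\reg$ be
given by its link. The stabilizer of $\mathcal{P}$ at $x$ is the central
subgroup $\mu_p\leqslant\Pi$. Thus, $\iota$ maps $\pi_1(R)$ isomorphically onto
$\mu_p$. The coordinates on $\mathcal{O}^{\oplus r}$ are global sections of
$\mathcal{O}_{\mathcal P}(1)$, and one of them does not vanish at $x\in P_0$.
Hence, the second component of $\kappa\circ\iota$ is null-homotopic.

Let $Q$ be the $3$-skeleton of a $K(\Theta,1)$. Consider the map
$Q\rightarrow K(\Pi,1)\times\cc\pp^\infty$ whose first component is induced by
$\Theta\rightarrow\Pi$ and whose second component is constant. Since $\kappa$ is
$3$-connected, this map lifts up to homotopy to $q\colon Q\rightarrow X^\reg$.

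Let $j\colon R\rightarrow Q$ be a map inducing
$\iota_*\colon\pi_1(R)\rightarrow\mu_p$ followed by the inclusion
$\mu_p\leqslant\Theta$. Then, $\kappa\circ q\circ j$ and $\kappa\circ\iota$ are
homotopic. As $\dim R=2$, it follows that $q\circ j$ and $\iota$ are homotopic.
Every finite connected cover $Q'$ of $Q$ satisfies
$H^2(Q',\zz)=H^2(\pi_1(Q'),\zz)$. So conditions (a) and (b) hold by
Lemma~\ref{lem:groups}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let $X$ be given by Proposition~\ref{prop:hidden}. Since $n>p$, its
singularities are terminal by the Reid--Tai criterion.

Assume first that $Y\rightarrow X$ is a composition of finite \'etale covers and
torus torsors. This morphism is smooth and surjective, so $Y^\reg$ is the
preimage of $X^\reg$. Let $y\in Y$ be a singular point with image $x$. There is
an analytic isomorphism
\[
(Y;y)\simeq(\cc^n/\mu_p;0)\times(\cc^d;0).
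\]
A local analytic section through $y$, restricted to a small link of $x$, gives a
map $\iota_y\colon R\rightarrow Y^\reg$. It identifies $\pi_1(R)$ with the
fundamental group of the smooth locus of a small neighborhood of $y$. Applying
Lemma~\ref{lem:hidden}.(3) at each step of the composition, we see that
$\iota_y$ is hidden. We draw three consequences.

First, $Y$ is locally factorial. The analytic class group of $(Y;y)$ is
${\rm Hom}(\mu_p,\cc^*)$, and the first Chern class identifies it with
$H^2(R,\zz)$. By Lemma~\ref{lem:hidden}.(2), every Weil divisor on $Y$ has
trivial class in this group. So it is analytically Cartier at $y$, and hence
Cartier at $y$ by faithful flatness. By Lemma~\ref{lem:cox}, every torus
quasi-torsor over $Y$ is a torsor.

Second, every finite quasi-\'etale cover of $Y$ is \'etale. By
Lemma~\ref{lem:hidden}.(1), the group $\pi_1(R)$ acts trivially on the fibers of
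the cover. So the cover is trivial over the smooth locus of a small neighborhood
of $y$. By normality, it is trivial over the whole neighborhood.

Third, $\pi_1(Y^\reg)\rightarrow\pi_1(Y)$ is not injective. The image under
$\iota_y$ of a generator of $\pi_1(R)$ is trivial in $\pi_1(Y)$, because it lies
in a contractible neighborhood of $y$. It is non-trivial in $\pi_1(Y^\reg)$,
because it is non-trivial in $\pi_1(X^\reg)$.

Now, consider a sequence as in the statement. The first two consequences give
(1) by induction on $k$. The first and third consequences then give (2) and (3).
\end{proof}

\section{Examples and Questions}

We close with some comments on the scope of the theorems and on the cases that
they leave open.

\begin{remark}\label{rem:rf}
Let $X$ be a quasi-projective klt variety and let $Y\rightarrow X$ be the cover
of Greb, Kebekus, and Peternell. Since
$\hat{\pi}_1(Y^\reg)\simeq\hat{\pi}_1(Y)$, the kernel of
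$\pi_1(Y^\reg)\rightarrow\pi_1(Y)$ lies in the finite residual of
$\pi_1(Y^\reg)$. Hence, the topological statement holds whenever
$\pi_1(X^\reg)$ is residually finite. It is not enough to assume this of
$\pi_1(X)$. In our examples, $\pi_1(X)=\Gamma$ is a torsion free linear group.
\end{remark}

\begin{example}\label{ex:gm}
In Proposition~\ref{prop:main}, we can take the weighted projective space
$Z=\pp(1,\dots,1,p)$, whose smooth locus is a line bundle over $\pp^{n-1}$. The
resulting variety $X$ satisfies Theorem~\ref{thm:finite} with $G=\mu_p$. The
quotient map $\mathbb{A}^{n+1}\setminus\{0\}\rightarrow Z$ is a torsor over
$Z^\reg$, and $X\rightarrow Z$ is \'etale over the singular point. Hence,
$X\times_Z(\mathbb{A}^{n+1}\setminus\{0\})$ is a smooth
$\mathbb{G}_m$-quasi-torsor over $X$. This is why Theorem~\ref{thm:torus} needs
a separate construction.
\end{example}

\begin{example}
Let $X$ be as in Theorem~\ref{thm:torus}, regarded as an orbifold. The
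stabilizers act faithfully on the tangent spaces, so the orbifold frame bundle
is a smooth variety. It has quotient $X$ by ${\rm GL}_n(\cc)$, and it is a
torsor over $X^\reg$. Thus, tori cannot be replaced with arbitrary reductive
groups in Theorem~\ref{thm:torus}.
\end{example}

\begin{question}
A finite normal subgroup contained in the finite residual is abelian, because
its centralizer has finite index. For this reason, our method says nothing about
singularities with perfect local fundamental group. Is there a counterexample to
the topological statement among projective surfaces with only $E_8$
singularities?
\end{question}

\begin{question}
The dimension in Theorem~\ref{thm:torus} is a multiple of the rank of a twisted
vector bundle, which we do not control. Is there a klt surface satisfying
conclusion (3) of that theorem?
\end{question}

\end{document}
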